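# Uniform approximation for multiply diffractive and bifurcating orbits in billiards with corners

Claude

*Autonomous unpublished manuscript*

**Abstract**

The uniform approximation of Sieber, Pavloff and Schmit for corner diffraction in the trace formula applies to non-degenerate orbits with one diffractive point. We remove both restrictions. The smoothed level density is written, to all orders in $1/k$ and uniformly in the shape of the billiard, as a finite sum of oscillatory integrals with one half-line variable for each corner passage. The orbits may have any number of diffractive points and any stability, provided that they do not graze the boundary. For orbits of finite multiplicity the integrals reduce to canonical ones, whose parameters are fixed by classical lengths and amplitudes. On an optical boundary, a generic parabolic orbit contributes at order $k^{1/6}$. A generic orbit that refocuses on the corner counts as $1/3$ or $2/3$ of a periodic orbit, instead of $1/2$.

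PACS numbers: 03.65.Sq, 05.45.Mt, 42.25.Fx

## 1 Introduction

The trace formula of Gutzwiller [1] and of Balian and Bloch [2] expresses the oscillations of the level density through periodic orbits. In a billiard with corners one must add diffractive orbits, which hit a corner and leave it in an arbitrary direction. Keller's geometrical theory of diffraction (GTD) [3] gives them a factor $k^{-1/2}$ for each diffractive point, $k$ being the wave number [4]. The GTD amplitude is infinite on an optical boundary, where the path through the corner is a limit of classical paths.

Sieber, Pavloff and Schmit [5] found a formula that stays finite there. It holds for one diffractive point, which already excludes the repetitions of the orbit. It also needs a non-degenerate stability matrix $M$. It diverges for parabolic orbits, and we shall see that it gives wrong amplitudes when $M_{12}=0$, that is, when the corner is conjugate to itself.

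Later work has gone further in special situations. Sieber treated single scattering on a flux line [6]. Bogomolny, Pavloff and Schmit used Kirchhoff's approximation for several classes of multiply diffractive orbits in polygons [7], and Primack et al. studied the penumbra of a disc [8]. On the rigorous side, Hillairet treated flat surfaces with at most one passage on an optical boundary [9]. Ford and Wunsch treated curved metrics, excluding optical boundaries and conjugate cone points [10]. Ford, Hassell and Hillairet reached two passages on optical boundaries for flat surfaces, and announced an extension to more [11]. Uniform coefficients for two and three wedges are known in radio propagation [12]. Bifurcations have been studied for smooth dynamics [13], also with incomplete Airy functions [14], which are familiar from edge diffraction near caustics [15].

Here we treat billiards with curved walls and straight-sided corners, with no restriction on the number of diffractive points or on the stability. The formulae remain valid while optical boundaries are crossed and orbits bifurcate at the same time. Their errors are estimated against the exact smoothed spectrum.

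Several ingredients are borrowed. We use the partial waves of a wedge, as Cheeger and Taylor did [16], and Poisson summation over angular momentum, as in Refs. [6, 17]. Other half-line representations of a corner occur in Refs. [7, 11]. The reduction to canonical integrals follows the classical method [18], applied to the boundary and corner singularities of Arnold [19] and Siersma [20].

Section 2 turns the wedge Green function into an integral over the impact parameter. Section 3 derives the trace formula and its uniform approximation. Limits and explicit cases are discussed in Sec. 4, and examples follow in Sec. 5. Two technical arguments are left to the appendices.

## 2 The Green function near a corner

We consider a wedge $0<\theta<\gamma$, with $0<\gamma<2\pi$ and Dirichlet conditions. With the convention $(\Delta+k^2)G=\delta$, the free Green function at distance $l$ is

$$G_0(l)=(8\pi kl)^{-1/2}\,e^{ikl-3\pi i/4}\,[1+O(1/k)] . \tag{1}$$

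Inside an amplitude, $O(1/k)$ always stands for a complete asymptotic series in $1/k$ with smooth coefficients. The sign $\simeq$ means equality up to $O(k^{-\infty})$.

### 2.1 The exact result

Separation of variables gives

$$G_\gamma=-\frac{i\pi}{\gamma}\sum_{m\ge1}J_\nu(kr_<)\,H^{(1)}_\nu(kr_>)\sin\nu\theta\,\sin\nu\theta' ,\qquad \nu=\frac{m\pi}{\gamma}. \tag{2}$$

We need only the part that carries a narrow beam from $(r',\theta')$ towards the apex and out again to $(r,\theta)$. Put $\nu=ky$, so that $y$ is the impact parameter. For such a beam we may insert a smooth cutoff $\psi(y)$ of small support, equal to 1 near $y=0$. In $J_\nu=(H^{(1)}_\nu+H^{(2)}_\nu)/2$ the second term has the wrong radial direction and drops out (see also Appendix A).

Debye's expansion reads

$$H^{(1)}_{ky}(kr)=\sqrt{\frac{2}{\pi kl}}\;e^{ikf(r,y)-i\pi/4}[1+O(1/k)],\qquad l=\sqrt{r^2-y^2},\qquad f=l-y\arccos\frac yr . \tag{3}$$

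Its coefficients are smooth through $y=0$, because the saddle of Sommerfeld's integral for $H^{(1)}_\nu$ is non-degenerate for all $|y|<r$.

Let $\phi_\sigma=\theta'-\sigma\theta$. Then $\sin\nu\theta\sin\nu\theta'=\frac14\sum_{\sigma,\eta=\pm1}\sigma e^{-i\eta\nu\phi_\sigma}$, and

$$G_\gamma\simeq-\frac1{4\gamma k}\sum_{\sigma,\eta}\sigma\,{\sum_{m\ge0}}'\ \frac{\psi(y)\,[1+O(1/k)]}{\sqrt{ll'}}\,e^{ik\Psi}\Big|_{y=m\pi/\gamma k}, \tag{4}$$

$$\Psi=f(r,y)+f(r',y)+\eta y\,(2n_{\sigma,\eta}\gamma-\phi_\sigma). \tag{5}$$

The prime gives the term $m=0$ half weight. This term cancels in the sum over $\sigma$. The integer $n_{\sigma,\eta}$ has no effect on (4), and we choose it so that

$$\varepsilon=\partial_y\Psi|_{y=0}=\eta(2n_{\sigma,\eta}\gamma-\phi_\sigma)-\pi \tag{6}$$

satisfies $|\varepsilon|\le\gamma$ on the central ray of the beam. The optical boundaries are given by $\varepsilon=0$. For a narrow beam, $|\partial_y\Psi|<2\gamma$ on the support of $\psi$.

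### 2.2 Summation of the partial waves

For a smooth amplitude $g$ with this support, Poisson's formula gives

$$\frac{\pi}{\gamma k}{\sum_{m\ge0}}' g\,e^{ik\Psi}=\sum_{j=-\infty}^{\infty}\int_0^\infty dy\;g\,e^{ik(\Psi+2j\gamma y)} , \tag{7}$$

with symmetric summation over $j$.

The terms $j\neq0$ have no stationary point. Repeated integration by parts reduces them to end-point terms. The first of these is $ig(0)e^{ik\Psi(0)}/[k(\varepsilon+2j\gamma)]$. The $J$-th, and the remainder that starts with it, are $O(|kj|^{-J})$, so they can be summed over $j$. For the first we use

$$\sum_{j\ne0}\frac1{u+2j\gamma}=\frac{c(u)-1}{u},\qquad c(u)=\frac{\pi u}{2\gamma}\cot\frac{\pi u}{2\gamma}.$$

This function is smooth for $|u|<2\gamma$.

Any end-point term can be turned back into an integral, since for compactly supported $B$

$$\frac ik B(0)\,e^{ik\Psi(0)}=\int_0^\infty dy\,\Big(B\,\partial_y\Psi-\frac ik\,\partial_yB\Big)e^{ik\Psi}. \tag{8}$$

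We apply (8) with $B=g\,[c(\partial_y\Psi)-1]/\partial_y\Psi$, and likewise to the higher terms. Adding the term $j=0$, we obtain

$$G_\gamma\simeq-\frac1{4\pi}\sum_{\sigma,\eta}\sigma\int_0^\infty dy\;\frac{\psi(y)}{\sqrt{ll'}}\,\big[c(\partial_y\Psi)+O(1/k)\big]\,e^{ik\Psi}. \tag{9}$$

Phase and amplitude are smooth across the optical boundaries. All the diffraction is contained in the lower limit of integration.

### 2.3 Geometrical and diffracted rays

Since $\partial_y^2\Psi=1/l+1/l'>0$, a stationary point with $y>0$ can exist only for $\varepsilon<0$. At this point $c=1$, and $\Psi=l+l'$ is the length of a straight ray in the unfolded wedge. Its contribution to (9) is $\sigma G_0(l+l')$. For small $\varepsilon>0$ the stationary point lies at $y<0$. We then call the ray *virtual*.

For $\varepsilon\neq0$ the end point $y=0$ contributes $G_0(r)\,{\cal D}_{\sigma,\eta}\,G_0(r')$ to leading order, with

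$${\cal D}_{\sigma,\eta}=-\frac{\sigma\pi}{\gamma}\cot\frac{\pi\varepsilon}{2\gamma}. \tag{10}$$

The sum of these four terms is Keller's coefficient.

## 3 Diffractive orbits in the trace formula

Let the billiard depend smoothly on parameters $\lambda$. Its boundary is smooth except at finitely many corners, and near each corner it consists of two straight segments. For $d(k)=\sum_n\delta(k-k_n)$ we study the smoothed density

$$d_\rho=\rho*d,\qquad \rho(k)=\frac1{2\pi}\int dt\,\hat\rho(t)\,e^{ikt}, \tag{11}$$

where $\hat\rho$ is smooth and has compact support in $t>0$.

Orbits are reflected specularly at the walls, may glide along them, and may leave a corner in any direction. Our only dynamical assumption is:

**(H)** At $\lambda=0$, no closed orbit with length in the support of $\hat\rho$ is tangent to the boundary or runs along it.

### 3.1 The integral over an orthant

We describe paths near a closed orbit by a *chart*, which is a cyclic sequence of $n$ nodes. A node is a short piece of wall or a short transparent screen, with arc length $s_i$. Successive nodes are joined by a free link, with Green function (1), or by a corner link, with Green function (9). To a chart belongs the integral

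$$Z(k)=\int\prod_{i=1}^n ds_i\,(\mp2ik\cos\alpha_i)\,[1+O(1/k)]\;G_i . \tag{12}$$

The upper sign is for walls, and $\alpha_i$ is the angle between the outgoing ray and the normal. For one corner link this is the starting point of Ref. [5].

Appendix A shows that $d_\rho$ is, up to $O(k^{-\infty})$, a finite sum of terms $(2\pi)^{-1}\rho*(-i\partial_kZ)$. Each of them has a smooth, compactly supported weight $W$ under the integral sign.

Suppose that a chart has $p$ corner links and $b$ wall nodes. Inserting (1) and (9) gives $4^p$ terms, labelled by $(\sigma_j,\eta_j)$. Each free link supplies a factor $(k/2\pi i)^{1/2}$ and each corner link a factor $k/2\pi i$. The phase and leading amplitude are

$$\Phi(s,y)=\sum_{\rm free}l_i+\sum_{j=1}^p\Psi_j,\qquad
A=(-1)^b\prod_{i=1}^n\cos\alpha_i\prod_{\rm free}l_i^{-1/2}\prod_{j=1}^p\frac{\sigma_j\,c_j(\partial\Phi/\partial y_j)}{\sqrt{l_jl_j'}} . \tag{13}$$

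The derivative and the convolution multiply the leading amplitude by $\Phi\hat\rho(\Phi)$. Hence, *under assumption (H) and uniformly for small $\lambda$,*

$$d_\rho(k)\simeq\frac1{2\pi}\sum_{\rm charts}\sum_{\sigma,\eta}\Big(\frac k{2\pi i}\Big)^{\frac{n+p}2}\int_{\mathbb R^n}\!ds\int_{\mathbb R_+^p}\!dy\,\big[W\Phi\hat\rho(\Phi)A+O(1/k)\big]\,e^{ik\Phi}. \tag{14}$$

*Any given closed orbit $\xi$ can be arranged to lie in only one chart, with $W=1/r_\xi$ near it, where $r_\xi$ is its repetition number.*

Nothing has been assumed about stability, and the orbits need not be isolated.

### 3.2 The stationary points

The vector fields $\partial_{s_i}$ and $y_j\partial_{y_j}$ are tangent to all the faces $y_j=0$. Integration by parts along them produces no boundary terms. Up to $O(k^{-\infty})$, the integrals in (14) therefore come from the points where

$$\partial_{s_i}\Phi=0,\qquad y_j\,\partial_{y_j}\Phi=0 . \tag{15}$$

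The first condition is the law of reflection, or of straight passage through a screen. The second says that at each corner the path is either diffracted or geometrical. The solutions are thus the closed orbits $o$, and $\Phi$ takes the value of their length $L_o$. A solution with some $y_j<0$ is a virtual orbit.

Now let $\xi$ be an isolated closed orbit at $\lambda=0$, with $p$ diffractive points and length $L$. Take $\hat\rho=1$ near $L$, and write each of the $4^p$ terms of its chart in (14) as $T/2$. These are the positive-frequency halves of a contribution $\sum_{\sigma,\eta}{\rm Re}\,T$ to $d(k)$.

A non-degenerate solution of (15) with $q_o$ diffractive points contributes ${\cal A}_o\,k^{-q_o/2}e^{ikL_o}$ to $T$ at leading order. We evaluate the $y$-integrals as in Sec. 2.3, and the $s$-integrals by the composition law of Ref. [5]. This gives the Gutzwiller and GTD amplitudes

$${\cal A}_o=\frac{L_o\,e^{-i\pi\kappa_o/2}}{\pi r_\xi}\times
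\begin{cases}|{\rm Tr}\,M_o-2|^{-1/2},& q_o=0,\\[1mm]
\displaystyle\prod_{j=1}^{q_o}\frac{{\cal D}_{\sigma_j,\eta_j}\,e^{-3\pi i/4}}{\sqrt{8\pi|M^{(j)}_{12}|}},& q_o>0 .\end{cases} \tag{16}$$

Here $\kappa_o$ is the Maslov index, including 2 for each reflection. The matrix $M^{(j)}$ is the stability matrix from one diffractive point to the next, in the convention of Ref. [5].

### 3.3 The uniform approximation

Fix one of the $4^p$ terms. Suppose that $q$ of its corner passages have $\varepsilon_j\ne0$ at $\lambda=0$. We remove their $y_j$ by integration by parts. We also remove, by stationary phase, the $s$-directions in which the Hessian is non-degenerate. Both steps hold to all orders, and they leave $N$ variables $x$:

$$T\simeq k^{(N-q)/2}\int_Q dx\,\chi(x)\,g(x,\lambda,k)\,e^{ikF(x,\lambda)},\qquad Q=\mathbb R^{N-p+q}\times\mathbb R_+^{p-q}. \tag{17}$$

The amplitude $g$ is a series in $1/k$, and $\chi$ is a cutoff equal to 1 near the point $x=0$ that represents $\xi$.

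Let $F_0=F(\cdot,0)$. We say that $\xi$ has *finite multiplicity* if there are functions $e_1,\dots,e_\mu$ such that every smooth function near $x=0$ can be written as

$$VF_0+\sum_{a=1}^\mu u_a\,e_a , \tag{18}$$

with constants $u_a$ and a vector field $V$ tangent to the faces of $Q$. We take $\mu$ minimal. For analytic walls, the condition means that $\xi$ is isolated among the complex solutions of (15).

Appendix B shows that a change of variables preserving $Q$ then brings the phase exactly to the form $F_t=F_0+\sum_at_a(\lambda)e_a$. It also reduces the amplitude to the $e_a$, order by order. As a result, *for every $J$ there is a neighbourhood of $\lambda=0$ in which*

$$\boxed{\,T=k^{(N-q)/2}\Big\{\sum_{a=1}^\mu\ \sum_{l=0}^{J-1}\frac{u_{a,l}(\lambda)}{k^{l}}\int_Qdx\,\chi\,e_a\,e^{ikF_t}+O(k^{-J})\Big\}\,} \tag{19}$$

*with smooth $t_a$ and $u_{a,l}$, and with an error that is uniform in $\lambda$.*

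The leading coefficients are fixed by classical data. Let $x_o$ be the $\mu$ stationary points of $F_t$ in the sense of (15). Let $w_ok^{-q_o/2}e^{ikL_o}$ be the leading contribution of $x_o$ to $k^{(N-q)/2}\int e^{ikF_t}dx$. Stationary values and leading contributions do not depend on coordinates, so

$$F_t(x_o)=L_o,\qquad w_o\sum_a u_{a,0}\,e_a(x_o)={\cal A}_o . \tag{20}$$

Where the $x_o$ are distinct, the matrix $e_a(x_o)$ is invertible (Appendix B). It is also the Jacobian of the stationary values with respect to $t$. The first set of equations therefore determines $t$ locally, and the second determines the $u_{a,0}$. These solutions remain smooth where the ${\cal A}_o$ diverge.

Virtual orbits must be included in (20). If some $x_o$ are complex, we assume for (20) that the walls are analytic, also in $\lambda$, so that these ghost orbits are defined.

Equations (14), (19) and (20) are our principal result.

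## 4 Discussion of the result

### 4.1 The GTD and Fresnel limits

Assume that all $M^{(j)}_{12}\neq0$, so that every $s_i$ can be eliminated. If no $\varepsilon_j$ vanishes, then $N=0$, and the sum of the $4^p$ terms is the GTD formula.

Otherwise we keep the $y_j$. Expanding (5) to second order shows that $y_j$ acts as a transverse displacement. The displacement is $-\eta_jy_j$ on the incoming ray and $-\sigma_j\eta_jy_j$ on the outgoing ray, counted to the left. The second variation of the length then gives $F=L+\varepsilon\cdot y+\frac12\,y\cdot Hy+O(y^3)$, where, with cyclic indices,

$$y\cdot Hy=\sum_{j=1}^p\frac{M^{(j)}_{11}y_j^2-2\sigma_j\eta_j\eta_{j+1}\,y_jy_{j+1}+M^{(j)}_{22}y_{j+1}^2}{M^{(j)}_{12}} . \tag{21}$$

If we drop the cubic terms and take the amplitude at $y=0$, we get

$$T\approx\frac{L\,e^{ikL-i\pi\kappa_\xi/2}}{\pi r_\xi}\Big(\frac k{2\pi i}\Big)^{p/2}\prod_{j=1}^p\frac{\sigma_jc_j(\varepsilon_j)}{\sqrt{|M^{(j)}_{12}|}}\int_{\mathbb R^p_+}dy\;e^{ik(\varepsilon\cdot y+y\cdot Hy/2)} . \tag{22}$$

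For $p=1$ one has $H=({\rm Tr}\,M-2\sigma)/M_{12}$. If $H>0$, Eq. (22) becomes

$$T\approx\frac{\sigma L\,c(\varepsilon)\,e^{ikL-i\pi\kappa_\xi/2}}{\pi\sqrt{|{\rm Tr}\,M-2\sigma|}}\;K\Big(\varepsilon\sqrt{\frac k{2H}}\Big),\qquad K(z)=\tfrac12e^{-iz^2}{\rm erfc}(e^{-i\pi/4}z).$$

For $\varepsilon>0$ this is the formula of Ref. [5], which has $2\sin(\varepsilon/2)$ in place of $\varepsilon$ outside the cotangent. For $\varepsilon<0$ the identity $K(z)=e^{-iz^2}-K(-z)$ splits off the neighbouring periodic orbit. The case $H<0$ is analogous.

### 4.2 Any number of optical boundaries

Let all $p$ passages lie on optical boundaries at $\lambda=0$, and let all principal minors of $H$ be non-zero. Then $\mu=2^p$, and there is one orbit for each choice of the corners at which it is diffracted.

Appendix B shows that the $e_a$ can be taken to be the monomials $y^I=\prod_{j\in I}y_j$. The exact normal form is

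$$F_t=\frac12\sum_{j=1}^p\tau_jy_j^2+\sum_{I\subset\{1,\dots,p\}}t_I\,y^I,\qquad\tau_j={\rm sign}\,H_{jj}. \tag{23}$$

The coefficients with $|I|\ge2$ need not vanish at $\lambda=0$.

For $p=2$ this phase is quadratic, and (19) consists of a double Fresnel integral and its derivatives. The doubly diffractive orbit has length $t_\emptyset$. The other three lengths are

$$t_\emptyset-\frac{\tau_1t_1^2}2,\qquad t_\emptyset-\frac{\tau_2t_2^2}2,\qquad t_\emptyset-\frac{\tau_2t_1^2-2t_{12}t_1t_2+\tau_1t_2^2}{2(\tau_1\tau_2-t_{12}^2)} .$$

For $p\ge3$ a quadratic phase is not sufficient in general. Up to rescalings of the $y_j$ it has $1+p(p+1)/2$ parameters, which is fewer than $2^p$. Yet if each orbit has a reflection point of its own, small bumps on the walls change the $2^p$ lengths independently. No quadratic phase can then reproduce all of them.

### 4.3 A parabolic orbit on an optical boundary

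Let $p=1$, and let $\varepsilon=0$, ${\rm Tr}\,M=2\sigma$ and $M_{12}\ne0$ at $\lambda=0$. Then $F_0=L+\beta y^3/3+O(y^4)$. For $\beta\neq0$ this is Arnold's singularity $B_3$, with $\mu=3$. Two periodic orbits, of lengths $L_\pm$, coalesce with the diffractive one.

We take $\beta>0$. For $\beta<0$ the same formulae apply to $\overline T$, with conjugated amplitudes and with all lengths reversed in sign. After a shift of the variable, the normal form is $\bar L+z^3/3-\zeta z$ on $z\ge z_0$. The first part of (20) reads

$$L_\pm=\bar L\mp\tfrac23\zeta^{3/2},\qquad L_\xi=\bar L+\tfrac13z_0^3-\zeta z_0 .$$

The root $z_0$ is selected by the requirement that the orbit $\pm$ be real exactly when $\pm\sqrt\zeta>z_0$.

We use the basis $1,\ z,\ z^2-\zeta$. The cutoff can be removed, since the cubic has no further stationary points. Equation (19) gives

$$T=e^{ik\bar L}\Big[u_0\,k^{1/6}\,{\cal I}+iu_1\,k^{-1/6}\,\partial_X{\cal I}\Big]+iu_2\,k^{-1/2}e^{ikL_\xi}+O(k^{-5/6}), \tag{24}$$

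$${\cal I}=\int_Y^\infty dw\,e^{i(w^3/3-Xw)},\qquad X=k^{2/3}\zeta,\qquad Y=k^{1/3}z_0 .$$

The error bound holds because the integrals in (19) are uniformly $O(k^{-1/3})$, by van der Corput's lemma. The coefficients follow from

$${\cal A}_\pm=\sqrt\pi\,\zeta^{-1/4}e^{\pm i\pi/4}\big(u_0\pm u_1\sqrt\zeta\big),\qquad {\cal A}_\xi=i\Big[\frac{u_0+u_1z_0}{z_0^2-\zeta}+u_2\Big].$$

At the point where the formula of Ref. [5] diverges, the true contribution is thus of order $k^{1/6}$. It exceeds that of an isolated periodic orbit.

### 4.4 A self-conjugate corner

Let $p=1$ and $M_{12}=0$ at $\lambda=0$. One $s$-variable survives, and we take it to be the change $x$ of the outgoing angle. The incoming angle then changes by $M_{22}x$. By (5), the phase contains the term $-\eta(M_{22}-\sigma)xy$. Since $M_{11}M_{22}=1$, this term is present exactly when ${\rm Tr}\,M\ne2\sigma$.

Assume this, and let $\varepsilon=0$ and the coefficient of $x^3$ be non-zero. The singularity is $C_3$, with basis $1,x,x^2$ and normal form

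$$F_t=\bar L+\tfrac13x^3-\zeta x+\tau(x-x_0)\,y,\qquad\tau=\pm1 .$$

There are two diffractive orbits, with $L_\pm=\bar L\mp\frac23\zeta^{3/2}$. There is one periodic orbit, at $x=x_0$ and $y=\tau(\zeta-x_0^2)$, with $L_{po}=\bar L+x_0^3/3-\zeta x_0$.

Write the quadratic amplitude as its value at $x_0$ plus a multiple of $x-x_0$. In the first part we integrate over $x$, and in the second over $y$. With $X=k^{2/3}\zeta$, the terms $l=0$ of (19) become

$$T\approx e^{ik\bar L}\Big\{{\cal A}_{po}\int_0^\infty\!dw\,{\rm Ai}(\tau w-X)\,e^{-i\tau k^{1/3}x_0w}+2\pi\Big[\frac{v_0}{k^{1/3}}{\rm Ai}(-X)-\frac{iv_1}{k^{2/3}}{\rm Ai}'(-X)\Big]\Big\}, \tag{25}$$

where

$${\cal A}_\pm=\sqrt\pi\,\zeta^{-1/4}e^{\pm i\pi/4}\Big[v_0\pm v_1\sqrt\zeta+\frac{i\tau{\cal A}_{po}}{2\pi(\pm\sqrt\zeta-x_0)}\Big].$$

At $\lambda=0$ the integral in (25) is $\int_0^\infty{\rm Ai}(\tau w)\,dw$. The orbit therefore counts as **one third** of a periodic orbit for $\tau=1$, and as **two thirds** for $\tau=-1$. The formula of Ref. [5] gives one half.

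If instead $\varepsilon\neq0$, the variable $y$ is eliminated and (25) holds with ${\cal A}_{po}$ omitted. The contribution is then of order $k^{-1/3}$, whereas the corresponding term of Ref. [5] is of order $k^0$.

Finally, if $\varepsilon=0$, $M_{12}=0$ and ${\rm Tr}\,M=2\sigma$ all hold, the generic principal part is $x^3\pm y^2$. This is the singularity $F_4$. Equation (19) applies with the basis $1,x,y,xy$ and gives the order $k^{1/6}$.

## 5 Some examples

### 5.1 A wedge closed by a curved wall

Take a wedge with $\gamma>\pi/2$ and $\gamma\ne\pi$, closed by a wall $r=R(\theta)$. With $x=\theta-\pi/2$, let

$$R=h+\tfrac12R_2x^2+\tfrac16R_3x^3+\dots,\qquad R_3\ne0 .$$

The ray $\theta=\pi/2$ runs from the apex to the wall and back. It has $L=2h$, $M_{12}=-2R_2$ and ${\rm Tr}\,M=2-4R_2/h$. We assume (H) near this length.

The chart has one wall node and one corner link. Only the term $\sigma=\eta=-1$, $n_{\sigma,\eta}=0$ lies on an optical boundary. For this term, (13) gives

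$$\Phi=2R+2xy+\frac{y^2}R+O(y^4),\qquad T\approx\frac{2h}\pi\,\frac k{2\pi i}\int dx\int_0^\infty dy\;e^{ik\Phi},$$

with the amplitude taken at $x=y=0$.

**Case $R_2=h$.** The wall has an inflection point, and ${\rm Tr}\,M=-2$. Eliminating $x=-y/h+\dots$ leaves $F_0=2h-R_3y^3/(3h^3)+\dots$, which is the situation of Sec. 4.3. Using $\int_0^\infty e^{iw^3/3}dw=3^{-2/3}\Gamma(1/3)e^{i\pi/6}$, we find the contribution

$$d_\xi(k)=\frac{\Gamma(1/3)\,h^{3/2}\,k^{1/6}}{3^{2/3}\,\pi^{3/2}\,|R_3|^{1/3}}\,\cos\Big(2kh-\frac\pi4-\frac\pi6\,{\rm sign}\,R_3\Big)+O(k^{-1/6}). \tag{26}$$

**Case $R_2=0$.** The apex is the centre of curvature of the wall, and the principal part of the phase is $R_3x^3/3+2xy$. This is the situation of Sec. 4.4. The other three terms are $O(k^{-1/3})$, and

$$d_\xi(k)=w\,\frac h\pi\,\sin 2kh+O(k^{-1/3}),\qquad w=\begin{cases}1/3,&R_3>0,\\2/3,&R_3<0.\end{cases} \tag{27}$$

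Gutzwiller's formula, for the orbit bouncing between the wall and a prolonged straight side, would give $w=1$.

### 5.2 A parabolic orbit with two diffractive points

Let $p=2$ and $\varepsilon_1=\varepsilon_2=0$. Suppose that $\det H=0$ and that all entries of $H$ have the same sign. The null direction of $H$ then lies outside the quadrant. We use (14) directly, since the multiplicity need not be finite.

On the quadrant, $|y\cdot\partial_yF|$ is bounded below by a multiple of $|y|^2$ near the origin. Only $|y|\lesssim k^{-1/2}$ contributes, so (22) holds with an error $O(k^{-1/2})$. Its integral equals $i/(kH_{12})$, and

$$T=\frac{\sigma_1\sigma_2\,L\,e^{ikL-i\pi\kappa_\xi/2}}{2\pi^2r_\xi\,H_{12}\sqrt{|M^{(1)}_{12}M^{(2)}_{12}|}}+O(k^{-1/2}). \tag{28}$$

This is finite, although Gutzwiller's amplitude is infinite.

The flat case provides an independent check. For a primitive orbit with stretches $l_1$ and $l_2$, one has $|M_{12}^{(j)}|=l_j$ and $|H_{12}|=1/l_1+1/l_2$. Hence $|T|/2=\sqrt{l_1l_2}/4\pi^2$. This is the modulus of the wave trace coefficient found in Ref. [11] by another method.

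## 6 Conclusion

Each corner passage adds one half-line variable to the trace integral, and the phase and amplitude remain smooth. Multiple diffraction, optical boundaries and bifurcations thereby become one problem, that of a stationary point on an orthant. This gives the all-orders formula (14) for arbitrary stability, and the uniform approximation (19) for every finite multiplicity. The formula of Ref. [5] is the Fresnel limit of the simplest case.

Some limitations remain. The sides must be straight near the corners, grazing orbits are excluded, and the range of orbit lengths is fixed as $k\to\infty$. Continuous families are covered by (14) but not by the finite reduction (19). We have made no comparison with numerical spectra. Equations (26) and (27) would be simple tests.

## Appendix A: Localization of the trace

Let $P$ be the square root of the Dirichlet Laplacian and $U(t)=e^{-itP}$. Then $d_\rho=(2\pi)^{-1}\int dt\,\hat\rho(t)e^{ikt}\,{\rm Tr}\,U(t)$. For traces, $\simeq$ is understood after this integration.

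A cutoff is a smooth function on the billiard or, in the interior, a pseudodifferential operator with small parameter $1/k$. We quote the propagation of singularities at smooth walls [21] and at exact corners [16], in the form usual for trace formulae [9, 10]:

**(P)** At frequencies of order $k$, a product of propagators and cutoffs is $O(k^{-\infty})$ unless some orbit passes through all the cutoffs at the prescribed times. Its trace is $\simeq0$ unless a closed orbit does so.

At each order the underlying estimates involve finitely many derivatives of the boundary, so they are uniform in $\lambda$. We also use the standard geometrical optics expansion for a transversal reflection.

**Huygens rule.** A screen $e$ is a short interior segment together with a cone of directions crossing it. Let $g_e$ be a function of the normal coordinate that rises from 0 to 1 in a thin layer around the segment. Let $B_e$ be a cutoff in direction and in position along the segment, equal to 1 on an open set which we call the core. Define the flux operator ${\sf F}_e=B_e\,i[P,g_e]$. One has

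$$U(-s)\,i[P,g_e]\,U(s)=\partial_s\big[U(-s)\,g_e\,U(s)\big].$$

Inserting ${\sf F}_e$ at time $s$ and integrating over $s$ therefore changes nothing, provided that the orbits selected by the other cutoffs cross the core exactly once in that interval. The same holds if one sums over a partition of unity in place of $B_e$.

**Moving the trace into the interior.** By (H) and compactness, there are $c_0>0$ and $N_0$ with the following property. Cut any closed orbit of length $t\in{\rm supp}\,\hat\rho$ into $N_0$ equal steps. Then the steps are shorter than $c_0$, and at least one stays farther than $c_0$ from the boundary.

Choose finitely many screens such that every such step crosses a core in its middle third. After subdividing the screens and displacing them along the flow, we may take them disjoint in phase space. Successive crossings are then more than $3\delta$ apart, for some small $\delta>0$. We make the layers much thinner than $\delta$.

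Let $\varphi(t)$ be smooth, equal to 0 for $t<\delta$ and to 1 for $t>2\delta$. Define

$$Z_n(t)=\sum_{e_1,\dots,e_n}\int_{t_1+\dots+t_n=t}\ \prod_i\varphi(t_i)\ {\rm Tr}\big[{\sf F}_{e_n}U(t_n)\cdots{\sf F}_{e_1}U(t_1)\big].$$

Only finitely many of these are non-zero. We claim that

$${\rm Tr}\,U(t)\simeq\sum_{n\ge1}(-1)^{n+1}\,\frac tn\,Z_n(t). \tag{A1}$$

Indeed, $(t/n)Z_n$ is the integral over all sets of $n$ insertion times on a circle of length $t$. Insert a very fine spatial partition of unity at the times $jt/N_0$ on both sides of (A1), and fix one sequence of cutoffs. If no closed orbit follows this sequence, all terms are negligible by (P).

Otherwise, two successive cutoffs select a narrow free beam that crosses a core. No other screen is met within a time $3\delta$ of this crossing. Because of $\varphi$, a configuration has either one insertion at this crossing or none, and the adjacent factors $\varphi$ equal 1. By the Huygens rule the two possibilities give equal traces. They enter ${\rm Tr}\,U+\sum_n(-1)^n(t/n)Z_n$ with opposite signs and cancel. This proves (A1).

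**Splitting into links.** Every term of (A1) starts from an interior cutoff. We follow it forward and insert further screens by the Huygens rule, with fine partitions of unity.

A sufficiently narrow beam either reaches a regular reflection point or approaches a corner with an impact parameter for which $\psi=1$. In the second case we place screens on the incoming and outgoing rays, inside the straight part of the wedge. Narrow pieces around a grazing ray contain no closed orbit, by (H), and are dropped by (P).

After finitely many steps, every term is a cyclic product of links. Each link is a free flight, one transversal reflection, or one corner passage.

**Evaluation of the links.** Integration over the time of flight gives $\int dt\,\varphi_1(t)e^{ikt}U(t)$, with $\varphi_1=1$ near the classical time. At positive frequency $U(t)$ may be replaced by $2\cos tP$. By finite propagation speed, the link can then be computed in the plane, near a single wall, or in the infinite wedge.

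The time integral is $2\pi\delta(k-P)$ smoothed in $k$. The smoothing multiplies the amplitude by $\varphi_1$ evaluated at the phase, which is 1. In the wedge, $\delta(k-P)$ has the kernel

$$\frac{2k}\gamma\sum_mJ_\nu(kr)\,J_\nu(kr')\sin\nu\theta\,\sin\nu\theta' .$$

The directional cutoffs keep only its $H^{(1)}H^{(1)}$ part, so the link equals $2ik$ times (4). In the same way a free link equals $2ikG_0$. A reflection consists of two free links joined by a wall node, with the factor $-2ik\cos\alpha\,[1+O(1/k)]$.

The leading symbol of $i[P,g_e]$ is $g_e'\cos\alpha$, and the links on both sides solve the Helmholtz equation in the layer. The integral over the layer therefore reduces to one along the segment, with the factor $\cos\alpha+O(1/k)$. The factor $t$ in (A1) becomes $-i\partial_k$. This gives (12), with a weight $W$ made of the symbols of the cutoffs and the coefficients in (A1). By the Huygens rule, screens on which the cutoff equals 1 may be added or removed.

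**The weight of an orbit.** Given $\xi$, choose all cutoffs equal to 0 or 1 near it. Suppose that $\xi$ crosses the cores of the original screens $m\ge1$ times. It then occurs in $Z_n$ in $n\binom mn/r_\xi$ ways. By the Huygens rule all these terms coincide near $\xi$, and they can be merged there into one chart. Its weight is

$$\frac1{r_\xi}\sum_{n=1}^m(-1)^{n+1}\binom mn=\frac1{r_\xi}.$$

## Appendix B: Normal forms on an orthant

We use Malgrange's preparation theorem [22] in the following form. If (18) holds for $F_0$, and ${\cal F}(x,\omega)$ is any smooth deformation of $F_0$, then every smooth function of $(x,\omega)$ near the origin equals

$$V{\cal F}+\sum_au_a(\omega)\,e_a(x). \tag{B1}$$

Here $V$ is tangent to the faces and smooth in $\omega$. The analytic version also holds.

**The phase.** Take ${\cal F}=F(x,\lambda)+\sum_at_ae_a$, and apply (B1) to $\partial{\cal F}/\partial\lambda_1$. The vector field $\partial_{\lambda_1}-V-\sum_au_a\partial_{t_a}$ then annihilates ${\cal F}$. Its flow preserves $Q$, and it moves $(\lambda,t)$ independently of $x$. We follow the flow to $\lambda_1=0$, and repeat this for the other components of $\lambda$. Starting from $t=0$, we arrive at the normal form $F_t$.

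**The amplitude.** Apply (B1) to the transformed amplitude, including the Jacobian. Since $V$ is tangent to the faces,

$$\int_Qdx\,\chi\,(VF_t)\,e^{ikF_t}=\frac ik\int_Qdx\;{\rm div}(\chi V)\,e^{ikF_t}.$$

Derivatives of $\chi$ give $O(k^{-\infty})$, since their support contains no stationary point for small $\lambda$. What remains is an integral of the original type with an extra factor $1/k$. Iterating $J$ times proves (19).

At a stationary point $VF_t=0$. By (B1), the $e_a$ therefore span the functions on the set of stationary points. If there are $\mu$ distinct points, the matrix $e_a(x_o)$ is invertible.

**Principal parts.** Suppose that $F_0-L$ is a quasi-homogeneous polynomial of finite multiplicity plus terms of higher weight. The $e_a$ of the polynomial also serve for $F_0$, as one sees by removing terms weight by weight. A rescaling of $x$ makes the higher terms a small deformation of the polynomial, so they can be absorbed into the $t_a$. This gives the polynomial normal forms of Sec. 4.

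**The basis of Sec. 4.2.** We must show that the monomials $y^I$ span all polynomials modulo the $y_j(Hy)_j$. This algebraic fact is due to Abedelfatah [23], and the proof is short.

Let a monomial contain exactly the variables in $I$ and be divisible by $y_i^2$. Write it as $y_im'$. The principal submatrix $H_{II}$ is invertible, so

$$y_i=\sum_{j\in I}\alpha_j\,(Hy)_j+\sum_{l\notin I}\beta_l\,y_l$$

with suitable constants. Multiply this by $m'$, which is divisible by every $y_j$ with $j\in I$. The first sum then lies in the ideal, and the second contains only monomials with more variables. After at most $p$ steps only the $y^I$ remain. In particular, all monomials of degree greater than $p$ lie in the ideal, so (18) follows by Taylor's formula. Rescaling each $y_j$ gives (23).
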